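\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generic vanishing for subvarieties of abelian varieties]{Generic vanishing for subvarieties of abelian varieties: \\ counterexamples and a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The main theorem of Pareschi's paper \emph{Gaussian maps and generic vanishing I} asserts generic vanishing for every normal Cohen-Macaulay subvariety of an abelian variety, in any characteristic. We show that this statement is false. It fails for normal local complete intersection threefolds in every characteristic, and for smooth surfaces in every positive characteristic. We determine exactly in which degrees the asserted vanishing holds, and give a short proof in those degrees.
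\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Throughout, $k$ is an algebraically closed field and a \emph{variety} is an integral projective $k$-scheme. Given a subvariety $X$ of an abelian variety $A$, we write $\widehat A=\mathrm{Pic}^0A$, we let $\Q$ be the restriction to $X\times\widehat A$ of the normalized Poincar\'e line bundle $\cP$, and we let $\pi:X\times\widehat A\to\widehat A$ be the projection. The main theorem of \cite{pareschi} (Theorem 1.5 there\footnote{all references to \cite{pareschi} follow the arXiv text}) states that, in any characteristic,
\begin{equation}\label{claimed}
X\ \hbox{normal and Cohen-Macaulay}\quad\Longrightarrow\quad R^i\pi_*\Q=0\ \hbox{ for all } i<\dim X .
\end{equation}
The purpose of this note was to find a simpler proof of (\ref{claimed}). We give no such proof, because \emph{the statement is false}, even over the complex numbers. What we prove instead is:

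\noindent (1) every abelian variety of dimension at least $7$ contains a counterexample to (\ref{claimed}), and in positive characteristic there are smooth counterexamples (Theorem \ref{counter}). The Kodaira-type vanishing deduced from (\ref{claimed}) in \cite{pareschi} fails too (Corollary \ref{kodaira});

\noindent (2) in characteristic zero the vanishing does hold below the codimension of the locus of non-rational singularities, and this bound is sharp (Theorem \ref{positive}). Together with (1), this decides (\ref{claimed}) for each dimension, degree and characteristic (Corollary \ref{complete}).

For smooth complex varieties the conclusion of (\ref{claimed}) is Hacon's form \cite{hacon} of the Generic Vanishing Theorem of Green and Lazarsfeld \cite{gl}. The closest earlier work on its failure is by Hacon and Kov\'acs \cite{hk}, who treat generically finite maps to abelian varieties, and by Filipazzi \cite{filipazzi}, who treats finite covers of abelian surfaces in characteristic $p\ge 3$. The maps in those examples are not embeddings, so they do not contradict (\ref{claimed}). Both papers use fibre products with an abelian variety over a projective space, and the idea of turning a failure of Kodaira vanishing into a failure of generic vanishing is explicit in \cite{filipazzi}. We use both ideas. What we add is that, starting from a \emph{very ample} line bundle, one obtains a \emph{subvariety} of an abelian variety, whose cohomology is computed by Horrocks' splitting criterion. We have not found counterexamples to (\ref{claimed}) in the literature.

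\subsection{Motivation: a threefold}
The whole argument is visible in the following case. An example of Sommese (\cite{sommese}, see also \cite{aj}) is a normal threefold $Z\subset\PP^{10}$, swept out by a one-parameter family of cones over a plane quartic, such that
\[H^2(Z,\OO_Z(-1))\neq 0 .\]
Let $A$ be an abelian variety of dimension $10$ and let $f:A\to\PP^{10}$ be a general projection from a projective embedding of $A$. Then $X=f^{-1}(Z)$ is a normal Cohen-Macaulay threefold in $A$. If $\alpha\in\widehat A$ is non-trivial, no twist of $f_*\alpha$ has intermediate cohomology. So $f_*\alpha$ is a direct sum of line bundles, and counting sections shows that $\OO(-1)$ is one of them. Hence
\[H^2(X,\alpha)=H^2(Z,(f_*\alpha)_{|Z})\supseteq H^2(Z,\OO_Z(-1))\ne 0 .\]
Thus $R^2\pi_*\Q$ is non-zero, and is not even a torsion sheaf.

\subsection{Counterexamples} The general result is as follows.

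\begin{theorem}\label{counter}
Let $1\le i<n$, and let $A$ be any abelian variety of dimension $g\ge 2n+1$.

\noindent\emph{(a)} If $i\ge 2$, then $A$ contains an $n$-dimensional normal subvariety $X$, which is a local complete intersection (hence Cohen-Macaulay) with singular locus of codimension $i$, such that
\[H^i(X,\alpha)\neq 0\qquad\hbox{for all }\alpha\in\widehat A .\]
\emph{(b)} If $\chr k>0$, then $A$ contains an $n$-dimensional smooth subvariety $X$ such that $H^i(X,\alpha)\ne0$ for all $\alpha\in\widehat A$.

\noindent In both cases $R^i\pi_*\Q$ has positive rank.
\end{theorem}

The same varieties disprove Corollary 1.6 of \cite{pareschi}, according to which $\omega_X\otimes H$ has no higher cohomology when $H$ is ample on $A$.

\begin{corollary}\label{kodaira}
Given a very ample line bundle $H$ on $A$, the subvariety $X$ in either part of Theorem \ref{counter} can be chosen so that $H^{n-i}(X,\omega_X\otimes H)\ne 0$.
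\end{corollary}

\subsection{What remains true}
Suppose that $\chr k=0$ and that $X$ is normal and Cohen-Macaulay. Let $\mu:\widetilde X\to X$ be a resolution of singularities. We denote by $\Sigma\subseteq\Sing X$ the support of $\omega_X/\mu_*\omega_{\widetilde X}$. This is the locus of non-rational singularities. If it is empty, we set $\codim_X\Sigma=\infty$.

\begin{theorem}\label{positive}
Let $X\subseteq A$ be a normal Cohen-Macaulay subvariety of dimension $n\ge 1$.

\noindent\emph{(a)} In any characteristic, $\pi_*\Q=0$.

\noindent\emph{(b)} If $\chr k=0$, then $R^i\pi_*\Q=0$ for all $i<\min(n,\codim_X\Sigma)$. In particular, the conclusion of (\ref{claimed}) holds when $X$ has at most finitely many non-rational singular points.
\end{theorem}

The bound in (b) is attained by the varieties of Theorem \ref{counter}(a). We claim no novelty for the proof of Theorem \ref{positive}. It combines Hacon's reduction \cite{hacon} with the argument for Kodaira vanishing on singular varieties found in \cite{aj} and \cite[Lemma 3.3]{as}. Since a normal variety is smooth in codimension one, the two theorems give at once:

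\begin{corollary}\label{complete}
Fix $k$ and integers $0\le i<n$. The vanishing $R^i\pi_*\Q=0$ holds for all $n$-dimensional normal Cohen-Macaulay subvarieties of abelian varieties over $k$ if and only if either $i=0$, or $i=1$ and $\chr k=0$. Hence (\ref{claimed}) is true for curves and for surfaces in characteristic zero, and it is false in every other positive dimension and characteristic.
\end{corollary}

Section \ref{transfer} shows how to pass from projective space to an abelian variety. Section \ref{examples} constructs the projective varieties we need, and proves Theorem \ref{counter} and Corollary \ref{kodaira}. Section \ref{vanishing} proves Theorem \ref{positive}, and ends by pointing out an invalid step in the argument of \cite{pareschi}. No result of \cite{pareschi} is used, and our examples do not bear on its criterion for vanishing in terms of gaussian maps (Theorem 1.2 there).

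\section{From projective space to abelian varieties}\label{transfer}

\begin{notation}
In this section $A$ is an abelian variety of dimension $g\ge2$, $H$ is a very ample line bundle on $A$, and $Z\subset\PP^g$ is a normal subvariety which is a local complete intersection, of dimension $n$ with $0<n<g$.
\end{notation}

\begin{proposition}\label{key}
There is a finite flat morphism $f:A\to\PP^g$, with $f^*\OO(1)\cong H$, such that:

\noindent\emph{(a)} the scheme $X=f^{-1}(Z)$ is a normal $n$-dimensional variety and a local complete intersection, and $\Sing X=f^{-1}(\Sing Z)$;

\noindent\emph{(b)} for all $i$ and all $\alpha\in\widehat A$ we have
\[h^i(X,\alpha)\ \ge\ h^0(A,H)\cdot h^i(Z,\OO_Z(-1)).\]
\end{proposition}

\subsection{Preliminaries} We use three classical facts, all valid in any characteristic.

\noindent\textbf{Line bundles on $A$} (\cite[\S8, \S16]{mumford}). A non-trivial $\alpha\in\widehat A$ has no cohomology at all. An ample line bundle has cohomology only in degree $0$, of positive dimension depending only on its numerical class. The inverse of an ample line bundle has cohomology only in degree $g$.

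\noindent\textbf{Horrocks' criterion} (\cite{horrocks}). A vector bundle $E$ on $\PP^g$ with $H^q(E(j))=0$ for all $0<q<g$ and all $j\in\mathbb Z$ is a direct sum of line bundles.

\noindent\textbf{The connectedness theorem} (\cite{fh}). If $Y$ is a variety and $h:Y\to\PP^g\times\PP^g$ is a morphism with $\dim h(Y)>g$, then the preimage of the diagonal is connected.

\subsection{First step: the choice of $f$}
Since Kleiman's transversality theorem is not available in positive characteristic, we count dimensions directly. Put $r=g-n$ and $U=H^0(A,H)^{\oplus (g+1)}$. Let $S\subset k^{g+1}\setminus\{0\}$ be the cone over the smooth locus of $Z$. It is smooth of codimension $r$.

Fix $a\in A$ and trivialize $H$ near $a$. As $H$ is very ample, the linear map
\[U\longrightarrow k^{g+1}\times\Hom(T_aA,k^{g+1}),\qquad s\mapsto (s(a),d_as)\]
is surjective. Call $s$ \emph{bad at $a$} if one of the following holds:
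\begin{itemize}
\item[(i)] $s(a)=0$;
\item[(ii)] $s(a)\in S$, and the map $T_aA\to k^{g+1}/T_{s(a)}S$ induced by $d_as$ is not surjective.
\end{itemize}
These conditions do not depend on the trivialization, because $S$ is a cone. Condition (i) has codimension $g+1$ in $U$. The non-surjective linear maps $k^g\to k^r$ have codimension $g-r+1$, so (ii) has codimension $r+(g-r+1)=g+1$ as well. Since $\dim A=g$, a general $s\in U$ is bad at no point. We fix such an $s$.

By the failure of (i), $s$ defines a morphism $f:A\to\PP^g$ with $f^*\OO(1)\cong H$. It is finite because $H$ is ample. Being a finite morphism of smooth varieties of the same dimension, it is flat and surjective. The same three properties then hold for $X=f^{-1}(Z)\to Z$. So $X$ has pure dimension $n$. Like $Z$, it is locally defined by $r$ equations, so it is a local complete intersection.

By the failure of (ii) and the Jacobian criterion, $X$ is smooth over the smooth locus of $Z$. Conversely, regularity descends along flat local homomorphisms. Thus $\Sing X=f^{-1}(\Sing Z)$, which has codimension at least $2$, and $X$ is normal by Serre's criterion. Finally, $X$ is connected, by the connectedness theorem applied to $A\times Z\to\PP^g\times\PP^g$. Hence $X$ is a variety. This proves (a).

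\subsection{Second step: the splitting}
Applying Horrocks' criterion to a direct image under a finite projection is a standard device in the study of arithmetically Cohen-Macaulay and Ulrich sheaves (see e.g. \cite{es}). Here it gives:

\begin{lemma}\label{split}
If $\alpha\in\widehat A$ is non-trivial, then $\OO_{\PP^g}(-1)^{\oplus h^0(A,H)}$ is a direct summand of $f_*\alpha$.
\end{lemma}

\begin{proof}
The sheaf $E=f_*\alpha$ is locally free because $f$ is finite and flat, and
\[H^q(\PP^g,E(j))=H^q(A,\alpha\otimes H^{j}).\]
This is zero for $0<q<g$ and every $j$: the line bundle $\alpha\otimes H^j$ is ample for $j>0$, has ample inverse for $j<0$, and is a non-trivial element of $\widehat A$ for $j=0$. Therefore $E\cong\bigoplus_l\OO(e_l)$. Since $H^0(E)=H^0(A,\alpha)=0$, all the $e_l$ are negative. The number of those equal to $-1$ is then $h^0(E(1))=h^0(A,\alpha\otimes H)=h^0(A,H)$.
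\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{key}}
Direct image under an affine morphism commutes with arbitrary base change. So for any line bundle $B$ on $A$,
\begin{equation}\label{basechange}
H^i(X,B_{|X})=H^i(Z,(f_*B)_{|Z}).
\end{equation}
For non-trivial $\alpha$, assertion (b) follows from (\ref{basechange}) and Lemma \ref{split}. For $\alpha=\OO_A$ it follows by upper semicontinuity. \qed

\section{Proof of Theorem \ref{counter} and Corollary \ref{kodaira}}\label{examples}

In view of Proposition \ref{key}, we need varieties on which Kodaira vanishing fails for a very ample line bundle.

\subsection{Families of cones} The case $(n,i)=(3,2)$ of the next lemma is Sommese's example, and the general case is the same computation.

\begin{lemma}\label{cones}
Let $2\le i<n$. In any characteristic there is a normal $n$-dimensional variety $Z$, which is a divisor in a smooth variety and has singular locus of codimension $i$, together with a very ample line bundle $L$ such that $h^i(Z,L^{-1})=1$.
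\end{lemma}

\begin{proof}
Put $m=n-i\ge1$. On $\PP^m$ consider the vector bundle
\[V=\OO(1)\oplus\OO(2)^{\oplus(i+1)} .\]
Let $\rho:P=\PP(V)\to\PP^m$ be its bundle of one-dimensional quotients, so that $\dim P=n+1$ and $\rho_*\OO_P(1)=V$. Write $\OO(a,b)=\OO_P(a)\otimes\rho^*\OO(b)$. The line bundle $\OO(1,0)$ is very ample, since $V$ is a direct sum of very ample line bundles. As $V$ has rank $i+2$ and determinant $\OO(2i+3)$,
\[\omega_P=\OO(-i-2,\ 2i+2-m).\]

The summands $\OO(2)$ of $V$ give sections $x_0,\dots,x_i$ of $\OO(1,-2)$. Choose a form $F$ of degree $i+2$ defining a smooth hypersurface in $\PP^i$, and let
\[Z=\{F(x_0,\dots,x_i)=0\}\in|\OO(i+2,\,-2i-4)|,\qquad L=\OO(1,0)_{|Z}.\]
Locally over $\PP^m$, the scheme $Z$ is the product of the base with the cone in $\PP^{i+1}$ over that hypersurface. Since $i\ge2$, this cone is integral, and its vertex is its only singular point. So $Z$ is integral, and its singular locus is a section of $\rho$, of codimension $i$ in $Z$. By Serre's criterion $Z$ is normal.

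Now consider the exact sequence
\[0\to\OO(-i-3,\,2i+4)\to\OO(-1,0)\to L^{-1}\to0 .\]
The middle term has no cohomology on the fibres of $\rho$, hence none on $P$. Using Serre duality on $P$, we get
\begin{align*}
H^i(Z,L^{-1})&\cong H^{i+1}(P,\OO(-i-3,\,2i+4))\\
&\cong H^m(P,\OO(1,\,-m-2))^\vee\\
&\cong H^m\bigl(\PP^m,\ \OO(-m-1)\oplus\OO(-m)^{\oplus(i+1)}\bigr)^\vee\cong k .\qedhere
\end{align*}
\end{proof}

\subsection{Smooth varieties in positive characteristic}
This subsection is needed only for part (b) of Theorem \ref{counter}. We use the following theorem of Raynaud \cite{raynaud} (for $d=2$) and Mukai \cite{mukai13}: \emph{if $\chr k=p>0$ and $d\ge2$, there is a smooth $d$-dimensional variety $W_0$ with an ample line bundle $L_0$ such that $H^1(W_0,L_0^{-1})\ne0$.}

Examples with a very ample line bundle are known in higher dimension \cite{lr}. To cover all dimensions and degrees, we make the line bundle very ample by a variant of the covering construction of Bloch and Gieseker \cite{bg}.

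\begin{lemma}\label{smooth}
Let $\chr k=p>0$ and $1\le i<n$. There is a smooth $n$-dimensional variety $Z$ with a very ample line bundle $L$ such that $H^i(Z,L^{-1})\neq0$.
\end{lemma}

\begin{proof}
Take $(W_0,L_0)$ as above with $d=n-i+1$, and put $W=W_0\times\PP^{i-1}$ and $N=L_0\boxtimes\OO(i)$. Then $N$ is ample, and $H^i(W,N^{-1})\ne0$ by the K\"unneth formula.

Choose coprime integers $a,b$, not divisible by $p$, such that $N^a$ and $N^b$ are very ample. Choose general bases $(\sigma_j)$ of $H^0(N^a)$ and $(\tau_l)$ of $H^0(N^b)$. By Bertini's theorem, their zero divisors together form a simple normal crossing divisor. Let $\rho:Z'\to W$ be the fibre product of the cyclic covers
\[u_j^a=\sigma_j,\qquad v_l^b=\tau_l ,\]
so that the $u_j$ and $v_l$ are sections of $\rho^*N$. The map $\rho$ is finite and flat, and $\OO_W$ is a direct summand of $\rho_*\OO_{Z'}$. Hence $H^i(Z',\rho^*N^{-1})\ne0$. Moreover $Z'$ is smooth. Indeed, near a given point of $W$ each equation extracts a root either of a unit, which is an \'etale operation, or of a member of one fixed regular system of parameters, a different member for each equation.

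The sections $u_j,v_l$ have no common zero, so they define a morphism $\psi$ from $Z'$ to a projective space. We check that $\psi$ separates points and tangent vectors. Let $R$ be $k$ or $k[\epsilon]/(\epsilon^2)$, and let $z,z'\in Z'(R)$ have the same image under $\psi$. The point $[u_j^a]_j=[\sigma_j]_j$ is determined by this image, and the $\sigma_j$ embed $W$. So $z$ and $z'$ lie over the same point $w\in W(R)$. After trivializing $w^*N$, there is a unit $\lambda\in R$ with
\[u_j(z')=\lambda u_j(z),\qquad v_l(z')=\lambda v_l(z)\qquad\hbox{for all }j,l .\]
Then $\lambda^a\sigma_j(w)=\sigma_j(w)$ for all $j$. Some $\sigma_j(w)$ is a unit, so $\lambda^a=1$. Likewise $\lambda^b=1$. Therefore $\lambda=1$ and $z=z'$.

Thus $\rho^*N$ is very ample. We take for $Z$ a connected component of $Z'$ on which $H^i(\rho^*N^{-1})\ne0$, and for $L$ the restriction of $\rho^*N$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{counter}}
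Let $(Z,L)$ be given by Lemma \ref{cones} in case (a), and by Lemma \ref{smooth} in case (b). Embed $Z$ by $L$. Its secant lines sweep out a set of dimension at most $2n+1$. Its embedded Zariski tangent spaces have dimension $n$ at smooth points, and dimension $n+1$ along the singular locus, which has dimension at most $n-2$. So they sweep out a set of dimension at most $2n$. Hence $Z$ can be projected isomorphically into $\PP^{2n+1}$, and so we may assume that $Z\subset\PP^g$ with $\OO_Z(1)=L$.

Choose a very ample $H$ on $A$ and apply Proposition \ref{key}. The variety $X=f^{-1}(Z)$ has the required singularities, and $H^i(X,\alpha)\ne0$ for all $\alpha\in\widehat A$. On the dense open subset of $\widehat A$ where $h^i(X,\alpha)$ takes its minimal value, $R^i\pi_*\Q$ is locally free of that rank (\cite[III.12.8, III.12.9]{hartshorne}). So its rank is positive. \qed

\subsection{Proof of Corollary \ref{kodaira}}
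The sheaf $\OO_{\PP^g}$ is a direct summand of $f_*\OO_A$. In characteristic zero the trace provides a splitting. In general we use Hochster's theorem \cite{hochster} that a regular ring containing a field is a direct summand, as a module, of every module-finite extension ring. We apply it to the inclusion
\[k[t_0,\dots,t_g]\subset\bigoplus_{j\ge0}H^0(A,H^j)\]
defined by $f$, take the degree zero part of a retraction, and sheafify.

It follows that $\OO(-1)$ is a direct summand of $f_*H^{-1}$. By (\ref{basechange}), $H^i(X,H^{-1})$ contains $H^i(Z,\OO_Z(-1))\ne0$. The Corollary follows by Serre duality on the Cohen-Macaulay variety $X$. \qed

\section{Proof of Theorem \ref{positive}}\label{vanishing}

\subsection{Preliminaries} We use two standard results.

\noindent\textbf{The transform of an ample line bundle} (\cite[Prop. 3.11]{mukai81}). Let $M$ be an ample line bundle on $\widehat A$ and let $\varphi:\widehat A\to A$ be the associated isogeny. The sheaf $\widehat M={p_A}_*(\cP\otimes p_{\widehat A}^*M)$ is locally free, and
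\begin{equation}\label{mukai}
\varphi^*\widehat M\cong (M^{-1})^{\oplus h^0(M)} .
\end{equation}
Since $M$ has no higher cohomology after any twist by a point of $\mathrm{Pic}^0\widehat A$, the higher direct images of $\cP\otimes p_{\widehat A}^*M$ vanish and the formation of $\widehat M$ commutes with base change.

\noindent\textbf{Grauert-Riemenschneider vanishing} (\cite{gr}, \cite[\S4.3]{pag}). If $\chr k=0$, $\mu:\widetilde Y\to Y$ is a resolution of a variety and $M$ is ample on $Y$, then $H^j(Y,\mu_*\omega_{\widetilde Y}\otimes M)=0$ for $j>0$.

\subsection{Reduction to an isogeny cover}
Choose $M$ so ample that all the sheaves $R^j\pi_*\Q\otimes M$ are globally generated and have no higher cohomology. The Leray spectral sequences of the two projections of $X\times\widehat A$ give
\[H^0(\widehat A,R^i\pi_*\Q\otimes M)\cong H^i(X\times\widehat A,\Q\otimes\pi^*M)\cong H^i(X,\widehat M_{|X}).\]
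So it is enough to prove that $H^i(X,\widehat M_{|X})=0$ for the stated values of $i$. Put $X'=\varphi^{-1}(X)$.

\subsection{Conclusion of the proof}
(a) Let $X''$ be an irreducible component of $X'$ dominating $X$, with its reduced structure. By (\ref{mukai}), pullback embeds $H^0(X,\widehat M_{|X})$ in a direct sum of copies of $H^0(X'',M^{-1})$. This is zero, because $X''$ is a variety of positive dimension.

\noindent (b) In characteristic zero $X'\to X$ is finite \'etale, so $X'$ is a disjoint union of normal Cohen-Macaulay varieties of dimension $n$. By the trace map and (\ref{mukai}), $H^i(X,\widehat M_{|X})$ embeds in a direct sum of copies of
\[H^i(X',M^{-1})\cong H^{n-i}(X',\omega_{X'}\otimes M)^\vee .\]
Pulling back the resolution of $X$ gives a resolution $\mu':\widetilde X'\to X'$ and an exact sequence
\[0\to\mu'_*\omega_{\widetilde X'}\to\omega_{X'}\to\cC\to0,\]
where $\cC$ is supported on $\varphi^{-1}(\Sigma)$. Twist it by $M$. The first term has no $H^{n-i}$, by Grauert-Riemenschneider vanishing, since $n-i>0$. The third term has no $H^{n-i}$, since $n-i>\dim\Sigma$. Hence $H^{n-i}(X',\omega_{X'}\otimes M)=0$. \qed

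\begin{remark}
The counterexamples do not depend on locating an error in \cite{pareschi}, but one invalid step is easy to name. It is the paragraph following Lemma 6.4 there. One has a graded module $E_\bullet$ over the exterior algebra $\Lambda^\bullet T_{A,0}$, with a graded submodule $\mathrm{Im}(a_\bullet)$. It is argued that an element of degree $\dim X-1$ has a non-zero multiple of degree $\dim A-1$ lying in this submodule. From this it is concluded that the submodule is already non-zero in degree $\dim X-1$. That does not follow. For instance, the top exterior power is a graded submodule of the exterior algebra which contains a non-zero multiple of every non-zero element, and it is zero in all lower degrees.
\end{remark}

\end{document}
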